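\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\boxx}{\overline{\square}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\ldm}{\mathbf{logDM}^{\rm eff}}
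\newcommand{\dm}{\mathbf{DM}^{\rm eff}}
\newcommand{\da}{\mathbf{DA}^{\rm eff}}
\newcommand{\Qtr}{\Q_{\rm tr}}
\newcommand{\Qltr}{\Q_{\rm ltr}}
\newcommand{\et}{\acute{e}t}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[A projection formula for logarithmic motives]{A projection formula for logarithmic motives and the Tate twists of the additive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field $k$ of characteristic zero, Voevodsky's effective motives form a full subcategory of the effective logarithmic motives of Binda, Park, and {\O}stv{\ae}r. We prove, with rational coefficients, that the right adjoint of the inclusion commutes with tensoring by any Voevodsky motive, and hence with Tate twists and slices. For $k\subset\C$ we deduce that tensoring with the additive group maps Voevodsky motives faithfully to $\A^1$-acyclic log motives, and that the slice filtration induces the coniveau filtration on Hodge cohomology. In particular, a class in $H^p(X,\Omega^p)$ is algebraic if and only if it lifts to the $p$th Tate twist of the additive group. It also follows that Ayoub's arithmetic Kodaira--Spencer map kills no nonzero holomorphic form and no non-algebraic class of type $(1,1)$. Finally, we show that Voevodsky motives and Hodge sheaves do not generate all log motives.
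\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Binda, Park, and {\O}stv{\ae}r \cite{BPO} introduced the category $\ldm$ of effective log motives to accommodate theories, such as Hodge cohomology, for which the affine line is not contractible. Under resolution of singularities they identified the subcategory generated by proper log schemes with Voevodsky's category $\dm$. This paper is about what lies outside that subcategory.

With torsion coefficients prime to the characteristic, and in the \'etale topology, nothing lies outside. This is the rigidity conjecture of \cite{BPO}, recently proved by Chen \cite{Chen}. In general, \cite[Remark 8.6.4]{BPO} suggests that all log motives might be assembled from Voevodsky motives and sheaves of differential forms. Earlier computations point the same way. Additive Chow groups of zero-cycles are absolute differential forms \cite{BE}, and the tensor product of $\Ga$ and $\Gm$ as reciprocity sheaves is $\Omega^1_{/\Z}$ \cite{RSY}. On this evidence one expects that $\Ga(p)[p]$ is a sheaf of $p$-forms, and that $\Ga\otimes M$ remembers only the Hodge cohomology of a motive $M$. We show that in characteristic zero it remembers all of $M$.

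From now on $k$ is a field of characteristic zero and the coefficients are rational. We view $\dm$ as a full tensor subcategory of $\ldm$. The inclusion has a right adjoint
\[
\omega_*\colon \ldm\to\dm ,
\]
and $\omega_*\cF$ is the Voevodsky motive that has the same cohomology as $\cF$ on proper log schemes. Our main result is Theorem \ref{projection}.

\begin{itemize}
\item (Projection formula) For all $\cF\in\ldm$ and $M\in\dm$, the natural morphism
\[
\omega_*\cF\otimes M\to\omega_*(\cF\otimes M)
\]
is an isomorphism. Consequently $\omega_*$ commutes with the slice filtration.
\end{itemize}

If the Tate object is inverted, geometric motives become dualizable and such a formula is formal. In the effective category it is not formal. It says that a class on a smooth projective variety which comes from a Tate twist of any log motive already comes from a Tate twist of a Voevodsky motive. This is what links it to algebraic cycles.

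For the next three statements, let $k\subset\C$ and let $X$ be smooth and projective over $k$. Theorem \ref{faithful} concerns the additive group, whose $\A^1$-localization is zero.

\begin{itemize}
\item (Faithfulness) Every $M\in\dm$ is naturally a direct summand of $\omega_*(\Ga\otimes M)$. Thus $M\mapsto \Ga\otimes M$ is a faithful functor from Voevodsky motives to log motives with trivial $\A^1$-localization. For all $i$ and $n\geq 0$, the map
\[
k\otimes_\Q H^i(X,\Q(n))\to\Hom(M(X),\Ga(n)[i])
\]
is split injective.
\end{itemize}

There is a morphism $\Ga(p)[p]\to\Omega^p$, the motivic counterpart of $f\otimes g_1\otimes\cdots\otimes g_p\mapsto f\,d\log g_1\wedge\cdots\wedge d\log g_p$. Locally every form is a sum of such expressions. Theorem \ref{coniveau} determines what happens globally.

\begin{itemize}
\item (Coniveau) The slice filtration of $\Omega^p$ in $\ldm$ induces the coniveau filtration on $H^q(X,\Omega^p)$. In particular, a class in $H^p(X,\Omega^p)$ is algebraic if and only if it lifts to $\Hom(M(X),\Ga(p)[2p])$.
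\end{itemize}

Ayoub \cite{AyoKS} studied the localization $\Loc_{\P^1}$ of complexes of sheaves that makes $\P^1$ contractible. He used the localization of the sheaf of differentials to define an arithmetic Kodaira--Spencer class, and he showed by comparison with the Deligne--Illusie classes that it is not identically zero. Theorem \ref{KS} bounds the kernel of the localization map for every $X$.

\begin{itemize}
\item (Arithmetic Kodaira--Spencer map) Every class in the kernel of
\[
H^q(X,\Omega^p)\to H^q(X,\Loc_{\P^1}\Omega^p)
\]
has coniveau at least one. Hence the map is injective if $q=0$, and its kernel consists of algebraic classes if $p=q=1$.
\end{itemize}

Theorem \ref{invisible} is independent of the other results and much simpler. It rules out the characteristic zero form of the suggestion recalled above.

\begin{itemize}
\item (An invisible motive) There is a nonzero compact log motive with no nonzero morphism to a shift of a Voevodsky motive or of a sheaf $\Omega^p$.
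\end{itemize}

\subsection{Outline of the paper}

\subsubsection{Modifications}
A rational map to a proper scheme $Y$ becomes a morphism after a modification. In Section \ref{sec:mod} we prove a cohomological version of this fact. In the colimit over all modifications of $T$, the cohomology of $\cG\otimes\Qtr(Y)$ is a direct sum of cohomology groups of $\cG$ on alterations of $T$. Here $\cG$ is any complex of sheaves with transfers. So if $\cG$ has no cohomology on proper schemes, then up to modifications neither does $\cG\otimes\Qtr(Y)$.

\subsubsection{Compactifications}
In Section \ref{sec:comp} we compute $\omega_*\cF$ from an arbitrary complex representing $\cF$, without first making it $\boxx$-invariant. The answer is the $\A^1$-localization of the cohomology of log compactifications. Extracting a root of a boundary equation is not a finite log correspondence, so we have to use the log \'etale topology. Section \ref{sec:proj} combines the two computations.

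\subsubsection{Applications}
Section \ref{sec:Ga} splits the constants off $\omega_*\Ga$ by means of antiholomorphic forms. Section \ref{sec:Hodge} treats the Hodge sheaves by means of weights.

\subsection{Related work and scope}

\subsubsection{Sources of the methods}
The use of flattening to extend correspondences, and of resolution of singularities to discard presheaves that vanish on modifications, goes back to Friedlander and Voevodsky \cite{FV}. It is applied to log motives of proper schemes in \cite[\S 8.2]{BPO}. Singular complexes over admissible blow-ups appear in \cite[\S 6]{BPO} and in Park's work \cite{Park}. The properness condition in Definition \ref{leftproper} is taken from the theory of modulus pairs \cite{KMSY}. The stable analogue of $\omega_*$ is the $\A^1$-colocalization of Annala, Hoyois, and Iwasa \cite{AHI}. Lemma \ref{roots}(2) is the rational case of a comparison of topologies due to Chen \cite{Chen}, and we include a proof along the same lines.

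The logarithmic slice filtration was introduced in \cite{BPOslice}, where its very effective version is mapped to the Hochschild--Kostant--Rosenberg filtration. Within $\dm$, the relation between slices and coniveau was studied by Huber \cite{Huber}, and the weight argument in Section \ref{sec:Hodge} is of a familiar kind \cite{Bon}. The new ingredient is the projection formula, which reduces the logarithmic question to that setting.

\subsubsection{What is not proved}
We make no claim in positive characteristic. Our criterion for algebraicity does not prove the Hodge conjecture. It shows that the conjecture is equivalent to the lifting of rational $(p,p)$-classes to $\Ga(p)$.

\subsection{Notations and terminology}\label{notation}
All schemes are separated and of finite type over $k$. We follow the notation of \cite{BPO}. Thus $lSm/k$ is the category of log smooth fs log schemes, $SmlSm/k$ is the subcategory of smooth schemes with a strict normal crossing boundary, and $\boxx=(\P^1,\infty)$. For $S\in lSm/k$, the underlying scheme $\ul S$ is normal and $S^\circ:=S-\partial S$ is dense. A morphism $S\to T$ in $lSm/k$ is the same as a morphism $\ul S\to\ul T$ that sends $S^\circ$ to $T^\circ$. It is an \emph{admissible blow-up} if it is proper and $S^\circ\cong T^\circ$.

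Let $\cD$ be the derived category of Nisnevich sheaves with transfers on $Sm/k$. Let $\cD^{\log}$ be the derived category of dividing Nisnevich sheaves with log transfers. We write $H_t^i(S,F)$ for the hypercohomology of the $t$-sheafification of a complex of presheaves $F$. We use the following results of \cite{BPO}.

\begin{enumerate}
\item[(B1)] (\S 5.2, Appendix B) The category $\ldm$ is the quotient of $\cD^{\log}$ by the localizing subcategory generated by the cones of $\Qltr(S\times\boxx)\to\Qltr(S)$ for $S\in SmlSm/k$. Every complex maps to a strictly $\boxx$-invariant complex with cone in this subcategory. For strictly $\boxx$-invariant $F$ we have $\Hom(M(S),F[i])=H^i_{dNis}(S,F)$. The motives $M(S)$ are compact generators.
\item[(B2)] (Theorem 7.6.7) Admissible blow-ups induce isomorphisms of motives.
\item[(B3)] (Theorems 8.2.11, 8.2.13, 8.2.17) The tensor functor $\omega_\sharp\colon\ldm\to\dm$ induced by $S\mapsto S^\circ$ has a fully faithful right adjoint $\omega^*$. On fibrant complexes it is given by $\omega^*N(S)=N(S^\circ)$. Its image is the localizing subcategory generated by the $M(S)$ with $S$ proper.
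\item[(B4)] (\S 3.2, \S 5.1, Lemma 8.4.1) Let $F$ be a presheaf of $\Q$-vector spaces on $lSm/k$, and let $S\in SmlSm/k$. Then $H^i_{l\et}(S,F)=\colim H^i_{k\et}(S',F)$, over the log modifications $S'\to S$ in $SmlSm/k$. A Kummer \'etale sheaf has the same Kummer \'etale and strict \'etale cohomology. If $F$ has log transfers, then $H^i_{sNis}(S,F)=H^i_{s\et}(S,F)$. On each of these small sites, cohomology commutes with filtered colimits and vanishes above $\dim S$.
\item[(B5)] (\S 9.2, Theorem 9.7.1) The sheaves $\Omega^p$ of log differentials over $k$ are strictly $\boxx$-invariant sheaves with log transfers, and $\Hom(M(S),\Omega^p[q])=H^q_{Zar}(S,\Omega^p)=H^q_{l\et}(S,\Omega^p)$. We write $\Ga$ for $\Omega^0$.
\end{enumerate}

We identify $\dm$ with its image under $\omega^*$, which is stable under tensor products. This image is generated by compact objects, so $\omega_*$ exists and commutes with sums.

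A \emph{compactification} of $U\in Sm/k$ is a proper $\ol U\in SmlSm/k$ with $\ol U{}^\circ=U$. By the theorems of Nagata and Hironaka, the compactifications of $U$ form a cofiltered category. Moreover, given $U\to V$ and $\ol V$, there is an extension $\ol U\to\ol V$ for some $\ol U$. The Voevodsky motive of $U$ is $M(\ol U)$. The symbol $M(U)$ always denotes the log motive of $U$ with the trivial log structure.

\section{Cohomology up to modifications}\label{sec:mod}

No log structures occur in this section.

\subsection{Flattening}
We shall use the theorem of Raynaud and Gruson in the following form.

\begin{lem}\label{flat}
Let $S$ be an integral scheme, let $U\subset S$ be a smooth dense open subscheme, and let $Z\to S$ be a morphism that is quasi-finite over $U$. There is a proper birational morphism $S'\to S$ which is an isomorphism over $U$, such that $S'$ is smooth, $S'-U$ is a strict normal crossing divisor, and the closure $Z'$ of $Z_U$ in $Z\times_SS'$ is quasi-finite over $S'$. For any such $S'$ the following hold.
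\begin{enumerate}
\item[(1)] If $Z$ is proper over $S$, then $Z'$ is finite over $S'$.
\item[(2)] Let $Z\to V$ be a proper $S$-morphism that is an isomorphism over $U$. Let $N\to V\times_SS'$ be a morphism with $N$ normal and $N_U$ dense in $N$. Then $N\to V$ factors through $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
A blow-up with center outside $U$ makes $Z'$ quasi-finite, by \cite[Corollaire 5.7.10]{RG}. This property persists under further blow-ups, so we may then apply resolution of singularities. Part (1) is clear. In (2), the morphism $Z'\to V\times_SS'$ is proper and quasi-finite, hence finite. Its base change to $N$ has a section over $N_U$, and the section extends because $N$ is normal.
\end{proof}

\begin{df}
A \emph{modification} of $T\in Sm/k$ is a proper birational morphism $T'\to T$ with $T'$ smooth. Modifications form a cofiltered category. For a complex of presheaves $F$ and for $\cG\in\cD$, we set
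\[
\widehat F(T):=\colim_{T'}F(T'),\qquad \widehat H^i(T,\cG):=\colim_{T'}H^i_{Nis}(T',\cG).
\]
These are functorial for generically \'etale morphisms and invariant under modifications.
\end{df}

We say that $F$ has the \emph{Mayer--Vietoris property} if it sends $\emptyset$ to an acyclic complex and Nisnevich distinguished squares to homotopy cartesian squares.

\begin{lem}\label{hatMV}
If $F$ has the Mayer--Vietoris property, then so does $\widehat F$.
\end{lem}
\begin{proof}
Let $V\to T$ be \'etale, with $T$ connected. A modification $V'\to V$ is an isomorphism over a dense open subscheme of $T$. By Lemma \ref{flat}(2), it is dominated by $V\times_TT'$ for some modification $T'\to T$. Hence the value of $\widehat F$ on a distinguished square $Q$ over $T$ is the filtered colimit of the homotopy cartesian squares $F(Q\times_TT')$.
\end{proof}

\subsection{Products with a proper scheme}

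\begin{const}
Fix a smooth proper scheme $Y$. Let $T$ be smooth and connected with function field $K$. For a closed point $y$ of $Y_K$, let $T_y$ be a resolution of the closure of $y$ in $T\times Y$. It is proper and generically finite over $T$.

By Lemma \ref{flat}(1), there is a modification $T'\to T$ over which the strict transform of $T_y$ is finite. Through its maps to $T_y$ and $Y$, this strict transform defines a finite correspondence $\gamma_y$ from $T'$ to $T_y\times Y$. For $s\colon\Qtr(T_y)\to\cG[i]$ we put $\theta(s):=(s\otimes{\rm id}_Y)\circ\gamma_y$. Finite correspondences are determined by their generic fibers, so this is compatible with changes of $T_y$ and $T'$. We obtain
\[
\theta\colon\bigoplus_{y}\widehat H^i(T_y,\cG)\to\widehat H^i(T,\cG\otimes\Qtr(Y)).
\]
\end{const}

\begin{prop}\label{key}
The map $\theta$ is an isomorphism for all $\cG\in\cD$ and $i\in\Z$.
\end{prop}
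\begin{proof}
Both sides are cohomological functors of $\cG$ that commute with sums. We may therefore assume that $\cG=\Qtr(X)$ with $X\in Sm/k$.

\textbf{Step 1} \emph{Reduction to a local statement.}
Choose trivial cofibrations $\Qtr(X)\to\cI$ and $\Qtr(X\times Y)\to\cJ$ to fibrant complexes, in the descent model structure on complexes of sheaves with transfers. Then $\cI$ and $\cJ$ compute Nisnevich cohomology. The complex $\cJ(-\times Y)$ is fibrant too, so the map $s\mapsto s\times{\rm id}_Y$ extends to $\cI\to\cJ(-\times Y)$. Composing with $\gamma_y^*$ gives a chain map
\[
A(T):=\bigoplus_y\widehat\cI(T_y)\longrightarrow B(T):=\widehat\cJ(T)
\]
that induces $\theta$. For disconnected $T$ we take the sum over the components.

This map is natural for generically \'etale morphisms. Indeed, after a finite extension $K_1/K$ the cycle $y$ becomes the sum of the points of $Y_{K_1}$ above it. If $V$ is \'etale over a connected $T$, then $A(V)=\bigoplus_y\widehat\cI(V\times_TT_y)$. By Lemma \ref{hatMV}, both $A$ and $B$ have the Mayer--Vietoris property. So the cone $C$ has this property. It is also invariant under modifications, and $H^iC=0$ for $i<-1$.

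Call a presheaf \emph{locally zero} if each of its sections vanishes after a finite succession of modifications and Nisnevich covers. Suppose that all $H^iC$ are locally zero, and that $m$ is the least integer with $H^mC\neq0$. By the Mayer--Vietoris sequence, restriction of $H^mC$ to the cover given by a distinguished square is injective. Every Nisnevich cover is refined by an iteration of such covers, so $H^mC=0$. This is a contradiction, and therefore $C$ is acyclic.

Locally zero presheaves are stable under subquotients and extensions. It thus suffices to show that $H^0A\cong H^0B$, and that $H^iA$ and $H^iB$ are locally zero for $i>0$.

\textbf{Step 2} \emph{Degree zero.}
By Lemma \ref{flat}(1), a basis of $H^0B(T)$ is given by the closed points of $(X\times Y)_K$ whose closure in $T\times X\times Y$ is proper over $T$. Likewise, a basis of $H^0A(T)$ is given by the pairs $(y,x)$, where $x$ is a closed point of $X_{K(y)}$ whose closure in $T_y\times X$ is proper over $T_y$. Pairs consisting of a closed point $y$ of $Y_K$ and a closed point $x$ of $X_{K(y)}$ correspond bijectively to closed points of $(X\times Y)_K$. The two properness conditions agree, because $T_y\to T$ and $T_y\to T\times Y$ are proper. The map $\theta$ is the resulting bijection of bases.

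\textbf{Step 3} \emph{Positive degrees.}
The claim is clear for $B$. Let $s\in H^i_{Nis}(T_y,\Qtr(X))$ with $i>0$, and choose a Nisnevich cover $N\to T_y$ that kills $s$. Let $T'\to T$ be a modification over which the strict transform $Z$ of $T_y$ is finite. Over a henselization of $T'$, the scheme $Z$ is a disjoint union of henselian local schemes, so its map to $T_y$ lifts to $N$. By a limit argument there is a Nisnevich cover $V\to T'$ such that $Z\times_{T'}V\to T_y$ lifts to $N$. Thus $s$ vanishes on a resolution of $Z\times_{T'}V$. This means that its image in $H^iA(V)$ is zero.
\end{proof}

\section{Cohomology of log compactifications}\label{sec:comp}

The aim of this section is the formula for $\omega_*$ in Theorem \ref{formula}.

\subsection{Kummer covers}
Suppose that $S\in SmlSm/k$ has \'etale coordinates $t_1,\dots,t_d$ and boundary $t_1\cdots t_r=0$. Adjoining $n$th roots of $t_1,\dots,t_r$ gives a Kummer \'etale cover $S_n\to S$. If $\cO(S)$ contains a primitive $n$th root of unity, then $G=(\Z/n)^r$ acts on $S_n$. We say that a presheaf $F$ has \emph{root descent} if $F(S)\cong F(S_n)^G$ in all such cases.

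\begin{lem}\label{kummer}
Let $F$ be a complex of presheaves with log transfers whose cohomology presheaves have root descent. For $S\in SmlSm/k$ we have
\[
H^i_{l\et}(S,F)\cong\colim_{S'}H^i_{sNis}(S',F),
\]
where $S'\to S$ runs over the log modifications in $SmlSm/k$.
\end{lem}
\begin{proof}
The hypercohomology spectral sequences converge by (B4), so we may assume that $F$ is a single presheaf. By (B4) again, it suffices to show that the strict \'etale and Kummer \'etale sheafifications of $F$ have the same strict \'etale stalks. If $S$ is strictly local, the sections of the Kummer \'etale sheafification over $S$ are $\colim_nF(S_n)^{(\Z/n)^r}$, see \cite[Proposition 4.1]{Nak}. By root descent this is $F(S)$.
\end{proof}

\begin{lem}\label{roots}
The following presheaves on $SmlSm/k$ have root descent:
\begin{enumerate}
\item[(1)] $S\mapsto H(\ul S)$, where $H$ is a presheaf with transfers on $Sm/k$;
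\item[(2)] $S\mapsto\Hom(M(S),\cF)$, where $\cF\in\ldm$.
\end{enumerate}
\end{lem}
\begin{proof}
For $f\colon\ul{S_n}\to\ul S$ we have $f\circ f^t=|G|$ and $f^t\circ f=\sum_{g\in G}g$. This gives (1).

For (2) we adjoin one root at a time, and all schemes below lie over $k(\mu_n)$. Given $T\in SmlSm/k$ and $t\colon\ul T\to\P^1$, let $T'\to T$ be the pullback of $z\mapsto z^n$, with the reduced preimage of $\partial T$ as boundary. In all cases considered below, $T'$ lies in $SmlSm/k$. Call $T$ \emph{good} if $M(T')_{\Z/n}\to M(T)$ is an isomorphism.

If $T'\to T$ is strict, its transpose is a finite log correspondence, so $T$ is good as in (1). If three corners of a strict Nisnevich distinguished square are good, so is the fourth. For $D\in SmlSm/k$, the log scheme $D\times(\P^1,0)$ is good, because both motives are $M(D)$. It is covered by $D\times(\A^1,0)$ and $D\times(\P^1-0)$, and the cover $T'\to T$ is strict over the latter. Hence $D\times(\A^1,0)$ is good.

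Now let $t=t_1$ on $S$, and let $D$ be the divisor $t_1=0$ with boundary $t_2\cdots t_r=0$. By \cite[Construction 7.2.8]{BPO} there are strict \'etale morphisms $S\leftarrow V\to D\times(\A^1,0)$ that respect $t$ and are isomorphisms over $t=0$. They give two distinguished squares, whose open parts $t\neq0$ are good. Hence $V$ is good, and then so is $S$.
\end{proof}

\subsection{The functor $\Pi$}

\begin{df}
Let $F$ be a complex of presheaves on $lSm/k$, and let $\cI$ be a K-injective resolution of its log \'etale sheafification. Transfers are disregarded here. For $U\in Sm/k$ we set
\[
\Pi F(U):=\colim_{\ol U}\cI(\ol U),\qquad\text{so that}\qquad H^i\Pi F(U)=\colim_{\ol U}H^i_{l\et}(\ol U,F).
\]
This defines a triangulated functor $\Pi$ to the derived category of presheaves on $Sm/k$. It commutes with sums by (B4), and it is defined in particular on $\cD^{\log}$.
\end{df}

For $N\in\dm$, let $\gamma^*N$ be the complex of presheaves on $Sm/k$ underlying a fibrant $\A^1$-local model of $N$.

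\begin{lem}\label{local}
If $F\in\cD^{\log}$ is strictly $\boxx$-invariant, then $\Pi F\cong\gamma^*\omega_*F$.
\end{lem}
\begin{proof}
We may take $F$ fibrant, so that its cohomology presheaves are $S\mapsto\Hom(M(S),F[i])$. By Lemmas \ref{kummer} and \ref{roots}(2) and by (B2), we have $H^i\Pi F(U)=\Hom(M(\ol U),F[i])$ for every compactification $\ol U$. The same holds for $\omega^*N$, where $N$ is a fibrant model of $\omega_*F$. Since $\omega^*N(\ol U)=N(U)$, the counit gives maps $\gamma^*N\to\Pi\omega^*N\to\Pi F$. Both are isomorphisms by the description of the cohomology just given.
\end{proof}

\begin{df}
A presheaf $Q$ on $lSm/k$ is \emph{negligible} if, for every $T$ and every $s\in Q(T)$, there is an admissible blow-up $T'\to T$ such that $s$ vanishes on a log \'etale cover of $T'$.
\end{df}

\begin{lem}\label{negligible}
If $Q$ is negligible, then $\Pi Q=0$.
\end{lem}
\begin{proof}
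Let $S=\ol U$ be connected, and let $c\in H^i_{l\et}(S,Q)$. By (B4), the class $c$ comes from a subsheaf $Q_0$ on $S_{l\et}$ generated by finitely many sections $s_j\in Q(T_j)$, where $T_j\to S$ is log \'etale. Choose admissible blow-ups $T_j'\to T_j$ on which the $s_j$ vanish locally. Over $U$, the two schemes $T_j'$ and $T_j$ coincide and are \'etale.

For a compactification $S'$ of $U$ that maps to $S$, the fs fiber product $T_j\times_SS'$ is log smooth. It is therefore normal, and the preimage of $U$ is dense in it. By Lemma \ref{flat}(2), we can choose $S'$ so that each $T_j\times_SS'\to T_j$ factors through $T_j'$. The pullback of $Q_0$ to $S'_{l\et}$ then maps to zero in the sheafification of $Q$. Hence $c$ vanishes on $S'$.
\end{proof}

\subsection{Invariance under $\boxx$}
The usual contraction of $\A^1$ does not act on $\Qltr(\boxx)$. It does act on a slightly larger presheaf.

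\begin{df}\label{leftproper}
Let $X\in SmlSm/k$ and $T\in lSm/k$. Let $C_X(T)$ be the $\Q$-vector space spanned by the elementary correspondences from $T^\circ$ to $X^\circ$ whose closure in $\ul T\times\ul X$ is proper over $\ul T$. This condition is stable under pullback. Thus $C_X$ is a presheaf on $lSm/k$, and it contains $\Qltr(X)$.
\end{df}

\begin{lem}\label{newton}
The quotient $C_X/\Qltr(X)$ is negligible.
\end{lem}
\begin{proof}
It suffices to treat one elementary correspondence over a connected $T$. By Lemma \ref{flat}(1), after an admissible blow-up we may assume that $T\in SmlSm/k$ and that the closure $Z$ of the correspondence is finite over $\ul T$. Let $L$ be a Galois closure of $k(Z)/k(T)$, with group $G$. Let $W$ be the normalization of $\ul T$ in $L$, and let $q\colon W\to\ul X$ be the induced morphism.

For a component $D$ of $\partial X$ and for $\sigma\in G$, put $E_\sigma:=\sigma^*q^*D$. These are effective Cartier divisors lying over $\partial T$. Let $W_1\to W$ be the blow-up of the product of the ideals $\cO(-E_\sigma)+\cO(-E_\tau)$, over all $D$, $\sigma$ and $\tau$. It is an isomorphism over $T^\circ$. By Lemma \ref{flat}(2), after another admissible blow-up of $T$ the new $W$ maps to $W_1$. So we may assume that these ideals are invertible. For each $D$, the divisors $E_\sigma$ are then totally ordered near every point of $W$.

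Define Weil divisors $E_{(1)}\leq\cdots\leq E_{(|G|)}$ by sorting, at each prime divisor of $W$, the multiplicities of the $E_\sigma$. They are $G$-invariant, and $G$ permutes transitively the prime divisors over each component of $\partial T$. Hence each $E_{(i)}$ is the pullback of an effective $\Q$-divisor supported on $\partial T$. Near each point of $W$, the divisor $q^*D$ is equal to one of the $E_{(i)}$. The morphism from $W$ to the normalization $Z^N$ is open and surjective. Therefore, locally on $Z^N$, the pullback of $D$ is the pullback of an effective $\Q$-divisor supported on $\partial T$.

Let $n$ be a common denominator. Work Zariski locally on $T$, and pull the correspondence back to $T_n$. Each of its components is finite over $\ul{T_n}$, and the normalization of the component maps to $Z^N$. On this normalization, every local equation of a component of $\partial X$ is a unit times a monomial in the boundary equations of $T_n$. So the normalization, with the log structure pulled back from $T_n$, maps to $X$ as a log scheme. This is the definition of a finite log correspondence \cite[Definition 2.1.1]{BPO}.
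\end{proof}

Let $\da$ denote the localization of the derived category of presheaves on $Sm/k$ whose local objects are the $\A^1$-invariant complexes with the Mayer--Vietoris property.

\begin{thm}\label{formula}
For every $F\in\cD^{\log}$ there is an isomorphism $\Pi F\cong\gamma^*\omega_*F$ in $\da$. In particular, $\omega_*F=0$ if and only if $\Pi F=0$ in $\da$.
\end{thm}
\begin{proof}
By (B1) and Lemma \ref{local}, it suffices to show that $\Pi$ sends $\Qltr(X\times\boxx)\to\Qltr(X)$ to an isomorphism in $\da$ for $X\in SmlSm/k$. By Lemmas \ref{negligible} and \ref{newton}, we may replace this morphism by $\pi\colon C_{X\times\boxx}\to C_X$. The zero section gives a right inverse $i$ of $\pi$.

Let $\mu$ be the multiplication of $\A^1$. For $\alpha\in C_{X\times\boxx}(T)$, consider the finite correspondence
\[
h(\alpha):=({\rm id}\times\mu)\circ(\alpha\times{\rm id}_{\A^1})\colon T^\circ\times\A^1\to X^\circ\times\A^1 .
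\]
Let $Z\subset\ul T\times\ul X$ be the image of the closure of the support of $\alpha$. It is proper over $\ul T$, and the support of $h(\alpha)$ lies in $Z\times\P^1\times\P^1$. Thus $h$ is a morphism of presheaves $C_{X\times\boxx}\to C_{X\times\boxx}(-\times\boxx)$. Its restrictions to $0$ and $1$ are $i\pi$ and the identity.

Let $\cI$ be the resolution of $C_{X\times\boxx}$ used to define $\Pi$. The complex $\cI(-\times\boxx)$ is K-injective, because the functor $\cI\mapsto\cI(-\times\boxx)$ has an exact left adjoint. So $h$ extends, up to homotopy, to $\cI\to\cI(-\times\boxx)$. Since $\ol U\times\boxx$ is a compactification of $U\times\A^1$, we obtain
\[
\Pi C_{X\times\boxx}\to\Pi C_{X\times\boxx}(-\times\A^1).
\]
This is an $\A^1$-homotopy from $\Pi(i\pi)$ to the identity, which proves the first assertion. The second follows because $\gamma^*\omega_*F$ is a local object.
\end{proof}

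\section{The projection formula}\label{sec:proj}

\subsection{Approximation by proper schemes}
Let $\lambda\colon\cD\to\ldm$ be the functor induced by equipping schemes with the trivial log structure. It is triangulated, commutes with sums and tensor products, and sends $\Qtr(X)$ to $M(X)$.

\begin{prop}\label{vanishing}
Let $\cG\in\cD$. If $\widehat H^*(P,\cG)=0$ for every smooth proper scheme $P$, then $\omega_*\lambda\cG=0$.
\end{prop}
\begin{proof}
Represent $\cG$ by a cofibrant complex whose terms are sums of sheaves $\Qtr(X)$. Replacing each $\Qtr(X)$ by $\Qltr(X)$ gives a complex $F$ that represents $\lambda\cG$. We have $F(S)=\cG(\ul S)$ for $S\in SmlSm/k$. By Lemmas \ref{kummer} and \ref{roots}(1),
\[
H^i\Pi F(U)=\colim_{S}H^i_{Nis}(\ul S,\cG),
\]
where $S$ runs over the compactifications of $U$.

By hypothesis, a class on $\ul S$ vanishes on some modification $P\to\ul S$. The preimage $U'$ of $U$ in $P$ has a compactification that maps to $P$. Hence every section of $H^i\Pi F$ over $U$ vanishes on a modification of $U$. By Hironaka's theorem, it vanishes on a tower of blow-ups along smooth centers. Applying induction on the dimension to the centers, we see that $H^i\Pi F$ has zero sheafification for the $scdh$ topology. This is the topology generated by Nisnevich squares and smooth blow-up squares.

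The local objects of $\da$ send smooth blow-up squares to homotopy cartesian squares \cite[\S 3, Remark 2.30]{MV}. They therefore satisfy $scdh$ hyperdescent \cite[Corollary 3.9]{CHSW}. So every morphism from $\Pi F$ to a local object is zero, and $\Pi F=0$ in $\da$. Now apply Theorem \ref{formula}.
\end{proof}

The objects $\Qtr(P)$ with $P$ smooth and proper are compact in $\cD$. Hence every $\cG\in\cD$ lies in a distinguished triangle
\begin{equation}\label{triangle}
\cG^{\rm prop}\to\cG\to\cG'\to\cG^{\rm prop}[1],
\end{equation}
where $\cG^{\rm prop}$ is in the localizing subcategory generated by these objects, and $H^*_{Nis}(P,\cG')=0$ for all smooth proper $P$.

\begin{cor}
For every $\cG\in\cD$ we have $\omega_*\lambda\cG\cong\lambda\cG^{\rm prop}$.
\end{cor}
\begin{proof}
We have $\lambda\cG^{\rm prop}\in\dm$ by (B3), and $\omega_*\lambda\cG'=0$ by Proposition \ref{vanishing}.
\end{proof}

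For $\cG=\Qtr(X)$, this expresses in $\dm$ the morphisms from the motive of a proper log scheme to the motive of an arbitrary smooth scheme $X$. The comparison theorem of \cite{BPO} covers the case where $X$ is proper.

\subsection{Tensor products and slices}
For $\cF\in\ldm$ and $M\in\dm$, the counit gives a morphism $\omega_*\cF\otimes M\to\cF\otimes M$ whose source lies in $\dm$. It factors uniquely through
\[
\nu\colon\omega_*\cF\otimes M\to\omega_*(\cF\otimes M).
\]

\begin{thm}\label{projection}
The morphism $\nu$ is an isomorphism for all $\cF\in\ldm$ and $M\in\dm$.
\end{thm}
\begin{proof}
Both sides are triangulated and commute with sums in each variable. The motives of smooth projective schemes generate $\dm$ \cite[Corollary 3.5.5]{Voe}, so we may assume that $M=M(Y)$ with $Y$ smooth and projective.

The motives $M(X)$ with $X\in Sm/k$ generate $\ldm$. Indeed, suppose that the boundary of $S\in SmlSm/k$ is a sum of $r>0$ smooth divisors, and let $S^-$ be obtained by removing one of them from the boundary. By \cite[Theorem 7.5.4, Proposition 7.4.5]{BPO}, the cone of $M(S)\to M(S^-)$ is also the cone of a morphism between the motives of two projective bundles over that divisor. Each of these has a boundary formed by $r-1$ smooth divisors, so induction on $r$ applies. We may therefore assume that $\cF=\lambda\cG$ with $\cG\in\cD$.

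Consider the triangle \eqref{triangle}. For $\lambda\cG^{\rm prop}$ the assertion is trivial, since this object lies in $\dm$. For $\lambda\cG'$ the source of $\nu$ vanishes by Proposition \ref{vanishing}. If $P$ is smooth, proper and connected, then so are the schemes $P_y$. Hence Proposition \ref{key} gives
\[
\widehat H^*(P,\cG'\otimes\Qtr(Y))\cong\bigoplus_y\widehat H^*(P_y,\cG')=0 .
\]
By Proposition \ref{vanishing} again, the target $\omega_*\lambda(\cG'\otimes\Qtr(Y))$ of $\nu$ vanishes too.
\end{proof}

For $c\geq0$, let $\ldm(c)$ be the localizing subcategory generated by the objects $M(S)(c)$. Let $f_c\cF\to\cF$ be the coreflection onto it, and let $s_c\cF$ be the cone of $f_{c+1}\cF\to f_c\cF$. We use the same notation in $\dm$.

\begin{cor}\label{slices}
The functor $\omega_*$ maps $\ldm(c)$ to $\dm(c)$. It commutes with $f_c$ and $s_c$.
\end{cor}
\begin{proof}
Theorem \ref{projection} gives $\omega_*(M(S)(c))\cong(\omega_*M(S))(c)$, which proves the first assertion. By adjunction, $\omega_*$ maps the right orthogonal of $\ldm(c)$ to that of $\dm(c)$. So it preserves the triangle that defines $f_c$.
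\end{proof}

\section{The additive group}\label{sec:Ga}

In this section $k$ is a subfield of $\C$. We use Ayoub's theorem that, with rational coefficients and in characteristic zero, forgetting transfers gives an equivalence
\begin{equation}\label{ayoub}
\gamma^*\colon\dm\xrightarrow{\ \sim\ }\da_{\et}
\end{equation}
with the \'etale version of $\da$, see \cite[Th\'eor\`eme B.1]{AyoHopf}.

\subsection{Splitting off the constants}
For $M\in\dm$, write $k\otimes M$ for the tensor product of $M$ with the $\Q$-vector space $k$. Since $\Hom(\Q(0),\Ga)=k$, there is a canonical morphism $u\colon k\otimes\Q(0)\to\omega_*\Ga$.

\begin{lem}\label{retraction}
The morphism $u$ has a retraction in $\dm$.
\end{lem}
\begin{proof}
By Lemma \ref{local} and (B5), the complex $\gamma^*\omega_*\Ga$ is $U\mapsto\colim R\Gamma_{Zar}(P,\cO)$, where $P$ runs over the underlying schemes of the compactifications of $U$. For $P$ smooth and proper there are natural maps
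\[
R\Gamma_{Zar}(P,\cO)\to R\Gamma(P(\C),\cO^{\rm an})\simeq A^{0,\bullet}(P(\C))\longleftarrow\bigoplus_q\ol{H^0(P_\C,\Omega^q)}[-q].
\]
Here $A^{0,\bullet}$ is the Dolbeault complex, and the last arrow is the inclusion of the antiholomorphic forms. That arrow is a quasi-isomorphism by Hodge theory. With Godement resolutions, the diagram becomes a zigzag of morphisms of presheaves of complexes.

Project to the summand $q=0$, which is the presheaf $U\mapsto\C^{\pi_0(U_\C)}$. Next average over the geometric components of each component of $U$. This is natural in $U$, since the fibers of a map of transitive Galois sets all have the same size. Finally, apply a $k$-linear retraction $\C\to k$. We obtain a morphism from $\gamma^*\omega_*\Ga$ to the constant sheaf $k$.

By \eqref{ayoub}, it comes from a morphism $r\colon\omega_*\Ga\to k\otimes\Q(0)$. An endomorphism of $k\otimes\Q(0)$ is determined by its effect on sections over $\Spec k$, and $ru$ acts there as the identity.
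\end{proof}

\subsection{Faithfulness}
Let $\widetilde M(\A^1)$ be the reduced log motive of $\A^1$, pointed at $0$. The functor $\omega_\sharp$ kills $\widetilde M(\A^1)$. It also kills $\Ga$, which is contracted by scalar multiplication.

\begin{thm}\label{faithful}
Let $k\subset\C$. For $M\in\dm$, the morphism
\[
k\otimes M\to\omega_*(\Ga\otimes M)
\]
has a retraction that is natural in $M$. Moreover, the following hold.
\begin{enumerate}
\item[(1)] The functors $\Ga\otimes-$ and $\widetilde M(\A^1)\otimes-$ from $\dm$ to the kernel of $\omega_\sharp$ are faithful and conservative.
\item[(2)] For every proper $S\in SmlSm/k$, $i\in\Z$ and $n\geq0$, the map
\[
k\otimes_\Q H^i(S^\circ,\Q(n))\to\Hom(M(S),\Ga(n)[i])
\]
is split injective.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{projection} the morphism is $u\otimes M$, and $r\otimes M$ is a retraction. Part (2) follows by applying $\Hom(M(S),-)$ with $M=\Q(n)[i]$.

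The point $1\in\A^1$ and the coordinate function give morphisms $\Q(0)\to\widetilde M(\A^1)\to\Ga$ whose composite is $1\in k$. Choose a $\Q$-linear retraction $k\to\Q$. The composite of the natural transformations
\[
M\to\omega_*(\widetilde M(\A^1)\otimes M)\to\omega_*(\Ga\otimes M)\to k\otimes M\to M
\]
is then the identity. This proves (1).
\end{proof}

\begin{exm}
For $S=\Spec k$ we find an injection
\[
k\otimes_\Z k^\times\hookrightarrow\Hom(\Q(0),\Ga(1)[1]).
\]
So the relation $a\otimes a+(1-a)\otimes(1-a)=0$, which holds for differential forms, fails in $\Ga\otimes\Gm=\Ga(1)[1]$. It already fails for $a=2$. If $k$ is a number field, the tensor product of $\Ga$ and $\Gm$ as reciprocity sheaves has no nonzero sections over $k$ \cite{RSY}. Hence Saito's embedding of reciprocity sheaves into log motives \cite{Saito} does not preserve tensor products, even on zeroth homology sheaves.
\end{exm}

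\begin{rmk}
Let $k=\C$, and let $B^q$ be the birational sheaf $U\mapsto H^q(\ol U,\cO)$. The proof of Lemma \ref{retraction} gives $\omega_*\Ga\cong\bigoplus_qB^q[-q]$. For smooth proper $X$, Theorem \ref{projection} then computes the whole theory inside Voevodsky's category:
\[
\Hom(M(X),\Ga(n)[i])\cong\bigoplus_{q\geq0}\Hom_{\dm}(M(X),B^q(n)[i-q]).
\]
The summand $q=0$ is motivic cohomology with complex coefficients.
\end{rmk}

\section{Hodge sheaves}\label{sec:Hodge}

We assume that $k\subset\C$, except in \S\ref{ssec:invisible}. Throughout, $X$ is a smooth projective scheme over $k$.

\subsection{Weights}
Let $\dm_{\rm gm}$ be the category of compact objects of $\dm$.

\begin{lem}\label{splitting}
The cohomological functor $h^p:=\Hom(-,\Omega^p)\otimes_k\C$ on $\dm_{\rm gm}$ is a direct sum of cohomological functors $h^{p,m}$, $m\in\Z$, such that $h^{p,m}(M(P)[-q])=0$ whenever $P$ is smooth and projective and $q\neq m$.
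\end{lem}
\begin{proof}
Let $\mathcal K$ be the homotopy category of bounded complexes of finite sums of representable presheaves of $\Q$-vector spaces on $Sm/k$. With rational coefficients, \'etale descent is equivalent to Nisnevich descent together with descent for finite Galois covers \cite[\S 3.3]{CD}. Thus $\da_{\et}$ is the quotient of the derived category of presheaves by a subcategory generated by compact objects. By \eqref{ayoub} and \cite[Theorem 2.1]{Nee}, the category $\dm_{\rm gm}$ is the idempotent completion of a Verdier quotient of $\mathcal K$. A decomposition of $h^p$ that is natural on $\mathcal K$ is natural for fractions, and it passes to direct summands. So it suffices to decompose $h^p$ on $\mathcal K$.

A complex $C\in\mathcal K$ extends to a complex $\ol C$ of compactifications, and chain maps extend after a change of compactifications. By \cite[\S 8.1]{DelIII}, the total log de Rham complex of $\ol C_\C$ underlies a mixed Hodge complex. Hence the Betti cohomology of $C$ carries a functorial mixed Hodge structure, and the spectral sequence of the Hodge filtration degenerates. Together with (B5) this gives
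\[
h^p(C)\cong{\rm gr}_F^pH^p(C(\C),\C).
\]
Deligne's functorial bigrading \cite[Lemme 1.2.11]{DelII} decomposes the right side as $\bigoplus_mI^{p,m}$. We let $h^{p,m}(C)$ be $I^{p,m}$. For $C=P[-q]$, the mixed Hodge structure is $H^{p+q}(P(\C))$. It is pure of weight $p+q$, so only $m=q$ occurs.
\end{proof}

For $Z$ smooth and projective of pure dimension $d$, and for $U\in Sm/k$, duality gives
\begin{equation}\label{chow}
\Hom(M(\ol U),M(Z)(c)[2c+n])=
\begin{cases}
CH^{d+c}(U\times Z)_\Q&\text{if }n=0,\\
0&\text{if }n>0,
\end{cases}
\end{equation}
see \cite[Theorem 16.24, Lecture 19]{MVW}.

\begin{lem}\label{strict}
Suppose that $\alpha\colon M(X)\to\Omega^p[q]$ factors through an object $N$ of $\dm(c)$. Then it factors through $M(Z)(c)[2c]$ for some smooth projective scheme $Z$.
\end{lem}
\begin{proof}
Let $\mathcal A$ be the class of direct summands of the objects $M(Z)(c)[2c]$. These are compact generators of $\dm(c)$. Since $M(X)$ is compact, we may assume that $N$ lies in the thick subcategory generated by $\mathcal A$ \cite[Lemma 2.3]{Nee}. By \eqref{chow}, we have $\Hom(A,A'[n])=0$ for $A,A'\in\mathcal A$ and $n>0$. Hence that subcategory has a bounded weight structure with heart $\mathcal A$ \cite[Theorem 4.3.2, Proposition 5.2.2]{Bon}. It gives distinguished triangles
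\[
N'\to N\to N''\to N'[1],\qquad N_1\to N'\to A\to N_1[1].
\]
Here $A\in\mathcal A$, the object $N''$ is an iterated extension of objects of $\mathcal A[n]$ with $n>0$, and $N_1$ is an iterated extension of objects of $\mathcal A[n]$ with $n<0$.

By \eqref{chow} we have $\Hom(M(X),N'')=0$. So $\alpha=\phi^*\beta$ for some $\phi\colon M(X)\to N'$ and $\beta\colon N'\to\Omega^p[q]$. Write $\beta\otimes1=\sum_m\beta_m$ with $\beta_m\in h^{p,m}(N'[-q])$. By Lemma \ref{splitting}, we have $\alpha\otimes1=\phi^*\beta_q$. The same lemma gives $h^{p,q}(N_1[-q])=0$, so $\beta_q$ comes from $A$. Thus $\alpha$ lies in the image of the $k$-linear map
\[
\Hom(A,\Omega^p[q])\to\Hom(M(X),\Omega^p[q])
\]
after extension of scalars to $\C$, and therefore already over $k$.
\end{proof}

\subsection{Slices and coniveau}

\begin{df}
Let $N^cH^q(X,\Omega^p)$ be the set of classes that vanish in $H^q(\ol U,\Omega^p)$ for some open subscheme $U\subset X$ whose complement has codimension at least $c$.
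\end{df}

Morphisms of mixed Hodge structures are strict, so this is ${\rm gr}^p_F$ of the usual coniveau filtration on $H^{p+q}_{\rm dR}(X)$. In particular, $N^c=0$ if $c>\min(p,q)$. Also $N^pH^p(X,\Omega^p)$ consists of the \emph{algebraic} classes, by which we mean those that become $\ol k$-linear combinations of cycle classes over $\ol k$.

\begin{const}
Set $\Omega^j:=0$ for $j<0$. By (B5) and the K\"unneth formula for $S\times\P^1$, there are natural isomorphisms
\[
\Hom(M(S)(1)[1],\Omega^p[i])\cong H^i(S,\Omega^{p-1}).
\]
So the internal Hom object $\ul{\Hom}(\Q(1)[1],\Omega^p)$ is the sheaf $\Omega^{p-1}$ with some log transfer structure. There is only one such structure. Indeed, any finite log correspondence out of $S$ becomes a linear combination of graphs on some dominant \'etale $V\to S^\circ$, and $\Omega^{p-1}(S)\to\Omega^{p-1}(V)$ is injective. By iteration, $\ul{\Hom}(\Q(c)[c],\Omega^p)\cong\Omega^{p-c}$. We denote the evaluation morphism by
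\[
\tau_c\colon\Omega^{p-c}(c)[c]\to\Omega^p .
\]
\end{const}

\begin{thm}\label{coniveau}
Let $k\subset\C$, let $X$ be smooth and projective, and let $c\geq0$. For $\alpha\in H^q(X,\Omega^p)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\alpha\in N^cH^q(X,\Omega^p)$.
\item[(ii)] $\alpha$ lifts to $\Hom(M(X),f_c\Omega^p[q])$, where $f_c$ is taken in $\ldm$.
\item[(iii)] $\alpha$ lifts along $\tau_c$ to $\Hom(M(X),\Omega^{p-c}(c)[c+q])$.
\end{enumerate}
In particular, the image of $\Hom(M(X),\Ga(p)[2p])\to H^p(X,\Omega^p)$ is the space of algebraic classes.
\end{thm}
\begin{proof}
Condition (iii) implies (ii), because $\Omega^{p-c}(c)\in\ldm(c)$.

Assume (i). Then $\alpha$ factors through the cone of $M(\ol U)\to M(X)$. This cone lies in $\dm(c)$, by the Gysin triangles \cite[Theorem 15.15]{MVW} for a stratification of $X-U$ by smooth schemes. So (ii) holds.

Assume (ii). Since $M(X)\in\dm$, the lift factors through $\omega_*f_c\Omega^p[q]$. By Corollary \ref{slices}, this object lies in $\dm(c)$. Lemma \ref{strict} now gives a factorization
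\[
\alpha\colon M(X)\xrightarrow{\ a\ }M(Z)(c)[2c]\xrightarrow{\ b\ }\Omega^p[q].
\]
By adjunction $b$ factors through $\tau_c[q]$, which proves (iii). To prove (i), we may assume that $X$ is connected. By \eqref{chow}, the morphism $a$ is represented by a cycle of dimension $\dim X-c$ on $X\times Z$. Let $U$ be the complement of the image of its support in $X$. Then $a$ vanishes on $M(\ol U)$, and hence so does $\alpha$.
\end{proof}

\begin{cor}
The slice $s_c\Omega^p$ is nonzero for every $c$ with $0\leq c\leq p$.
\end{cor}
\begin{proof}
Let $A$ be an abelian variety of dimension $p-c$. On $A\times\P^c$, the product of a nonzero top form on $A$ with the class of a point of $\P^c$ is a nonzero element of $N^cH^c(A\times\P^c,\Omega^p)$. On this group $N^{c+1}$ is zero. So $f_{c+1}\Omega^p\to f_c\Omega^p$ is not an isomorphism.
\end{proof}

\subsection{The arithmetic Kodaira--Spencer map}
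A complex of sheaves on $Sm/k$ is \emph{$\P^1$-local} if it has the same hypercohomology on $U$ and on $U\times\P^1$ for all $U$. Let $\kappa\colon\Omega^p\to\Loc_{\P^1}\Omega^p$ be the universal morphism to a $\P^1$-local complex. No transfers are involved, and the topology may be the Nisnevich or the \'etale topology. If $k$ is algebraic over $\Q$, then $\Omega^1$ is the sheaf of absolute differentials considered in \cite{AyoKS}.

\begin{thm}\label{KS}
Let $k\subset\C$, and let $X$ be smooth and projective. The kernel of
\[
H^q(X,\Omega^p)\to\Hom(M(X),s_0\Omega^p[q])
\]
is $N^1H^q(X,\Omega^p)$, and it contains the kernel of $\kappa\colon H^q(X,\Omega^p)\to H^q(X,\Loc_{\P^1}\Omega^p)$. In particular, $\kappa$ is injective on $H^0(X,\Omega^p)$, and every class in $H^1(X,\Omega^1)$ killed by $\kappa$ is algebraic.
\end{thm}
\begin{proof}
The description of the first kernel is the case $c=1$ of Theorem \ref{coniveau}. The object $s_0\Omega^p$ is right orthogonal to $\ldm(1)$, and $M(U\times\P^1)=M(U)\oplus M(U)(1)[2]$. So the restriction to $Sm/k$ of a strictly $\boxx$-invariant fibrant model of $s_0\Omega^p$ is $\P^1$-local. This restriction has transfers and rational coefficients, so its Nisnevich and \'etale hypercohomology agree \cite[Lecture 14]{MVW}. The morphism from $\Omega^p$ to it therefore factors through $\kappa$.
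\end{proof}

\begin{exm}
Let $k$ be a number field. Ayoub shows that the homology sheaves of $\Loc_{\P^1}\Omega^1$ vanish in degrees $\leq0$ \cite{AyoKS}. If $\Xi$ is the first homology sheaf, then $\kappa$ induces maps of Kodaira--Spencer type
\[
H^q(X,\Omega^1)\to H^{q+1}(X,\Xi).
\]
When $\dim X\leq q+1$, these have the same kernel as $\kappa$, for reasons of cohomological dimension. So $H^0(X,\Omega^1)\to H^1(X,\Xi)$ is injective for every smooth projective curve, including elliptic curves with complex multiplication. For a surface, the kernel of $H^1(X,\Omega^1)\to H^2(X,\Xi)$ consists of algebraic classes. The classical Kodaira--Spencer map is zero here, since $\Omega^1_{k/\Q}=0$.
\end{exm}

\subsection{An invisible motive}\label{ssec:invisible}
Here $k$ is any field of characteristic zero. Let $\sigma$ be the automorphism of $\widetilde M(\A^1)$ induced by $x\mapsto2x$, and let $C$ be the cone of $\sigma-1$. As in \cite{AyoKS}, we prove nonvanishing by reducing modulo infinitely many primes at once.

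\begin{thm}\label{invisible}
The compact log motive $C$ is nonzero, but
\[
\Hom(C,N[i])=0\quad\text{and}\quad\Hom(C,\Omega^p[i])=0
\]
for all $N\in\dm$, $p\geq0$ and $i\in\Z$. Hence $C$ cannot be obtained from Voevodsky motives and Hodge sheaves by shifts, cones, sums, products, and direct summands.
\end{thm}
\begin{proof}
The first vanishing holds because $\omega_\sharp C=0$. The reduced Hodge cohomology of $\A^1$ has a basis formed by the $x^n$ and the $x^{n-1}dx$ with $n\geq1$. On these elements $\sigma-1$ acts by $2^n-1\neq0$, which gives the second vanishing. The right orthogonal of the compact object $C$ is stable under the listed operations. So it remains to show that $C\neq0$.

Let $I$ be the set of pairs $i=(A,\mathfrak m)$, where $A\subset k$ is a regular finitely generated subring and $\mathfrak m$ is a maximal ideal. Let $\mathbb F_i$ be the finite field $A/\mathfrak m$. Choose an ultrafilter $\mathcal U$ on $I$ that contains $\{(A,\mathfrak m):A\supset A_0\}$ for every finitely generated subring $A_0\subset k$. Smooth schemes and finite correspondences over $k$ spread out over some $A_0$, and base change respects composition \cite[\S 9]{CD}. So every $U\in Sm/k$ has reductions $U_i$ over $\mathbb F_i$ for $\mathcal U$-almost all $i$, and the ultraproduct
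\[
E(U):=\prod\nolimits_{\mathcal U}\cO(U_i)
\]
is a presheaf of $k$-vector spaces with transfers.

The complex $U\mapsto\prod_{\mathcal U}R\Gamma(U_i,\cO)$ has the Mayer--Vietoris property, and it agrees with $E$ on affine schemes. Hence $E$ is a Nisnevich sheaf with $H^j_{Nis}(U,E)=\prod_{\mathcal U}H^j(U_i,\cO)$. It follows that $S\mapsto E(\ul S)$ is a strict Nisnevich sheaf with log transfers on $SmlSm/k$, and that its cohomology is invariant under products with $(\P^n,\P^{n-1})$. By \cite[Construction 7.8.4]{BPO}, the cohomology of such a sheaf is represented by an object $\mathcal E$ of $\ldm$.

The family $(x^{|\mathbb F_i|-1})_i$ is a nonzero element of $E(\A^1)$. It vanishes at the origin and is fixed by $x\mapsto2x$. So $\sigma-1$ is not injective on $\Hom(\widetilde M(\A^1),\mathcal E)$, and $C\neq0$.
\end{proof}

With rational coefficients, $\ldm$ agrees with its dividing \'etale version \cite[Proposition 8.4.4]{BPO}. Theorem \ref{invisible} therefore also applies to the category in which \cite[Remark 8.6.4]{BPO} is formulated.

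\end{document}
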